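# A rigorous bound on chaos in the classical dynamics of abelian lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric approximation and numerical simulations suggest that the largest Lyapunov exponent $\lambda$ of classical $U(1)$ lattice gauge theory scales as $\varepsilon^2$ at low energy density $\varepsilon$. We prove the upper half of this law, with a finite-size correction. On an $L^3$ lattice, with $L$ bounded by any power of $1/\varepsilon$, one has $\lambda\le\varepsilon^{-\delta}(\varepsilon^2+\varepsilon L^{-1/2})$ for every $\delta>0$ and small $\varepsilon$, outside a set of microcanonical measure smaller than any power of $\varepsilon$. Neither ergodicity nor a stochastic model of the dynamics is assumed. As a consequence, the Lyapunov exponent vanishes in the continuum limit.

## I. Introduction

Classical lattice gauge fields are chaotic Hamiltonian systems with many degrees of freedom. The dependence of their largest Lyapunov exponent $\lambda$ on the energy per plaquette $\varepsilon$ decides whether this chaos survives the removal of the lattice [1,2]. If $a$ is the lattice spacing, a fixed physical temperature corresponds to $\varepsilon\propto a$, and the physical exponent is $\lambda/a$. A law $\lambda\propto\varepsilon^k$ therefore leaves a finite nonzero rate for $k=1$ and a vanishing one for $k>1$.

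For the group $U(1)$, a faster than linear decrease was seen in Ref. [1]. Casetti, Gatto and Pettini [3] obtained $k=2$ by replacing the Jacobi equation with a scalar oscillator driven by a Gaussian white-noise curvature. Their simulations approach this law on large lattices and show flatter slopes on small ones. Markum, Pullirsch and Sakuler [4] later measured $k\approx2$ with other initial data. Kinetic theory for scalar fields also gives rates of second order in the quartic coupling [5]. None of these arguments is a proof. The rigorous bounds that we know use the instantaneous size of the Hessian, as in Ref. [6]. In this model they give at best the order $\varepsilon$, which is exactly the borderline case.

Here we prove, for the deterministic dynamics on an $L^3$ lattice,
$$\lambda\le\varepsilon^{-\delta}\big(\varepsilon^2+\varepsilon L^{-1/2}\big).\tag{1}$$
To our knowledge no bound with an exponent $k>1$ had been proved for this model. We do not prove a lower bound.

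The proof controls the tangent dynamics almost up to the kinetic time $\varepsilon^{-2}$. Such times have been reached for nonlinear Schrödinger equations by diagram expansions [7,8]. We use instead the noncommutative Khintchine inequality, following Black, Drogin and Hernández [9], who treated linear equations with a random potential. Their method was carried over to the integrable Benjamin–Ono equation in Ref. [10]. In our problem the potential is produced by the nonlinear flow itself, and its forward-scattering part does not average out. We remove that part, control the remaining flow, and then restore it with the help of the fluctuation–dissipation relation.

Section II collects the general tools and Section III describes the model. Section IV states and proves the result, and Section V discusses what remains open.

## II. Random operators and chaotic dynamics

Let $\Phi_t$ be the tangent map of a flow, with $\|\Phi_t\|\le e^{Ct}$, and let $\lambda=\lim t^{-1}\log\|\Phi_t\|$. Fix a time $\tau$ and a number $M\geq 1$, and put $\mathcal B=\{\|\Phi_\tau\|>M\}$. Submultiplicativity bounds $\lambda$ by $\tau^{-1}\log M$ plus $C$ times the frequency of visits to $\mathcal B$ at the times $j\tau$. For any invariant probability $\mathbf P$, Birkhoff's theorem and Markov's inequality give
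$$\mathbf P\big(\lambda>(\log M+C)/\tau\big)\le\tau\,\mathbf P(\mathcal B).\tag{2}$$
A polynomial bound on $\Phi_\tau$ at one long time is thus enough.

Our small parameter is a temperature $T$, and $L\le T^{-A}$ with $A$ fixed. We write $Z\prec z$ if $\|Z\|_{L^p}\le C_{p,e}T^{-e}z$ for all $p<\infty$ and $e>0$, uniformly in $L$. This relation absorbs logarithms and respects sums and products. It implies $|Z|\le T^{-e}z$ outside an event whose probability is smaller than any power of $T$. Exponents in expressions $T^{-C}$ depend only on $A$.

We use four known facts. In them $X$ has a density $e^{-H}$ on a Euclidean space, with $\operatorname{Hess}H\ge1/4$, and $\gamma$ is an independent standard Gaussian vector.

**(a)** For a locally Lipschitz $F$ of polynomial growth with values in a normed space,
$$\|F(X)-\mathbb EF\|_{L^p}\le\pi\,\|DF(X)\gamma\|_{L^p}.\tag{3}$$
This is Pisier's Gaussian inequality combined with Caffarelli's contraction theorem [11]. It includes the Poincaré inequality.

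**(b)** The moments of any seminorm of a centered Gaussian vector increase with its covariance, and they are all comparable.

**(c)** Let $A_i$ be Hilbert–Schmidt operators. Put $v^2=\max(\|\sum A_iA_i^*\|,\|\sum A_i^*A_i\|)$ and $h^2=\sum\|A_i\|_{HS}^2$. The noncommutative Khintchine inequality [12] gives, for $p\geq2$,
$$\Big\|\,\big\|\textstyle\sum\gamma_iA_i\big\|\,\Big\|_{L^p}\le C\sqrt p\;v^{1-2/p}h^{2/p}.\tag{4}$$
We will always have $h\prec T^{-C}$, so only $v$ matters. For a series bilinear in two independent Gaussians one applies (4) twice. Then $v$ becomes the largest norm of the flattenings of the coefficient tensor, that is, of the operators obtained by assigning each Gaussian index to the rows or to the columns [13].

**(d)** A real polynomial $F$ of degree $n$ satisfies $\|F(X)\|_{L^p}\le C_{p,n}\|F(X)\|_{L^2}$ [14].

## III. Model and dynamical variables

On the periodic cubic lattice with $N=L^3$ sites, $L\ge3$, the Hamiltonian of Ref. [3] is
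$$H=\tfrac12|\pi|^2+\sum_p\big[1-\cos(d\varphi)_p\big].\tag{5}$$
Here $d$ is the lattice curl, from links to plaquettes. The momenta may be unconstrained or subject to Gauss' law. In both cases they range over a space of dimension $n_\pi\ge2N$ containing $\operatorname{ran}d^*$. The energy is $E=3N\varepsilon$.

The tangent equation is $\delta\ddot\varphi=-d^*[\cos(d\varphi)\,d\,\delta\varphi]$. Differentiating $|\delta\dot\varphi|^2+|d\,\delta\varphi|^2$ gives the elementary bound
$$\lambda\le C\times\text{time average of }\max_p[1-\cos(d\varphi)_p].\tag{6}$$

### A. Reference measure and scales

Let $T^{1/2}B$ be the plaquette angles, and let $T^{1/2}Y$ be the projection of $\pi$ on $\operatorname{ran}d^*$. These variables obey the closed system
$$\dot B=dY,\qquad\dot Y=-d^*\big[T^{-1/2}\sin(T^{1/2}B)\big].\tag{7}$$
We study it for data $X=(B,Y)$ in $\mathcal H=\mathcal H_0\oplus\mathbb R^3$. Here $\mathcal H_0=\operatorname{ran}d\oplus\operatorname{ran}d^*$, and $\mathbb R^3$ consists of the constant magnetic fields.

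Let $U(x)=T^{-1}[1-\cos(T^{1/2}x)]$ for $|T^{1/2}x|\le\pi/4$, continued with constant second derivative. The reference measure on $\mathcal H$ is
$$\mu\propto e^{-H_0},\qquad H_0=\tfrac12|Y|^2+\sum_pU(B_p).$$
We return to the true ensembles in Sec. IV F.

Fix $0<\delta<1/2$ and set
$$\kappa=\max(T^{1-\delta},L^{-1/2}),\qquad\eta=T^\delta,\qquad\tau=\frac{\eta}{T\kappa},\qquad\theta=\eta\kappa.\tag{8}$$
We will repeatedly use
$$T\le\kappa,\qquad\kappa^2\ge\max(1/L,1/\tau),\qquad\tau\le T^{-2},\qquad T\tau\kappa=\eta,\qquad T\tau\theta=\eta^2.$$

A wave vector $K$ is *low* if $\max_i|K_i|\le\kappa$. The projection $P$ on low wave vectors acts separately on each of the three plaquette orientations. Its entries are $O(\kappa^3)$, and its norm on $\ell^\infty$ is $O(\log^3L)$.

Let $q$ be an even $C^2$ function equal to $x^2$ for $|x|\le T^{-1/4}$, with $|q|\lesssim T^{-1/2}$, $|q'|\lesssim|x|$ and $|q''|\lesssim1$. Put
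$$m=\mathbb E_\mu q(B_p),\qquad H_1=\tfrac T8|Pq(B)-m|^2,\qquad\mu_\alpha\propto e^{-H_0-\alpha H_1}\quad(0\le\alpha\le1).$$
By cubic symmetry $m$ does not depend on $p$, and $m\lesssim1$ by (3). Since $\operatorname{Hess}H_1\ge-CT^{1/2}\log^3L$, the tools of Sec. II apply to every $\mu_\alpha$. These measures are even and translation invariant.

### B. Separation of forward scattering

Let $c=1-Tm/2$ and $\Omega=(c\,dd^*)^{1/2}$. The nonzero eigenvalues of $\Omega$ are $\sqrt c\,\omega(k)$, where $\omega(k)^2=\sum_i(2-2\cos k_i)$. Equation (7) becomes
$$B=B_0+R\,\mathcal N(B),\qquad(RF)(t)=c^{-1}\!\int_0^t\Omega\sin(\Omega(t-s))F(s)\,ds,\tag{9}$$
where $B_0$ is the free solution and $\mathcal N(B)=cB-T^{-1/2}\sin(T^{1/2}B)$. Products of fields are pointwise. We split
$$\begin{gathered}\mathcal N(B)=\mathcal N_0(B)+\sigma(B)B,\qquad\sigma(B)=\tfrac T2\big[P(B^2)-m\big],\\ \mathcal N_0(B)=\tfrac T6B^3-\tfrac T2BP(B^2)+T^2h(B),\end{gathered}\tag{10}$$
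where $h(x)=-x^5/120+\cdots$ contains the rest of the sine. As long as $|B|_\infty\le T^{-1/4}$, the equation with $\mathcal N_0$ in place of $\mathcal N$ is the flow of $H_0+H_1$. We call this the *auxiliary flow*. It preserves $\mu_1$.

The derivative of $\mathcal N_0$ is $V(B)=T\mathcal V(B,B)+T^2h'(B)$, where
$$2\mathcal V(A,A')b=AA'b-bP(AA')-AP(A'b)-A'P(Ab).\tag{11}$$
The form $\langle b',\mathcal V(A,A')b\rangle$ is symmetric in its four arguments.

### C. Norms

We use a space of Bourgain type on $I=[0,\tau]$. Set
$$w_0(\nu)=\frac1{(\tau^{-1}+|\nu|)(1+|\nu|)},\qquad w(k,\nu)=\sum_\pm w_0\big(\nu\pm\sqrt c\,\omega(k)\big).$$
Let $\mathcal X$ be the Hilbert space of real plaquette fields on $I$ with $\|u\|^2=\inf\sum_k\int|\hat u|^2w^{-1}d\nu/2\pi$. The infimum is over extensions to all times. The dual norm is $\|F\|_*^2=\sum_k\int w|\hat F|^2d\nu/2\pi$, with $F$ extended by zero.

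Since $\int w\,d\nu\lesssim\log\tau$ and $(1+\nu^2)w\lesssim\tau$,
$$\sup_t|u(t)|\prec\|u\|,\qquad\|u\|_{L^2}+\|\dot u\|_{L^2}\lesssim\tau^{1/2}\|u\|.\tag{12}$$
The embedding $\mathcal X\to L^2$ has Hilbert–Schmidt norm at most $T^{-C}$. This gives the bound on $h$ in every use of (4).

Cut off the free solution and the kernel of $R$ smoothly beyond time $\tau$. The first then has norm $O(|X|)$, and the second has Fourier transform $O(w)$. Hence $\|B_0\|\lesssim|X|$, and $R:\mathcal X^*\to\mathcal X$ has norm $O(1)$.

Let $\mathcal L=PL^2$. On it define the multiplier
$$\Lambda(K)=\tau^{1/2}(1+|K|/\kappa^2)^{-1/2},\qquad\tau\kappa\lesssim\Lambda^2\le\tau.$$
For a field $A$, let $W_A:\mathcal X\to\mathcal L$ be $W_Ab=P(Ab)$. Its adjoint is $W_A^*\rho=A\rho$. Put
$$[A]=|A|_\infty+\|\Lambda^{-1}W_A\|,$$
where $|\cdot|_\infty$ is the supremum over space and time. Thus $\|\Lambda W_A\|\le\tau[A]$. Let $|\rho|_M$ be the norm of the multiplication $M_\rho:\mathcal X\to\mathcal X^*$. From (12) we have the crude bounds
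$$[A]\lesssim\kappa^{-1/2}|A|_\infty,\qquad\|\mathcal V(A,A')\|\prec\tau|A|_\infty|A'|_\infty,\qquad|\rho|_M\prec\int_I|\rho(t)|_\infty dt.\tag{13}$$

**Stability.** Suppose that $|B|_\infty\le T^{-1/8}$, that $B$ solves (9) up to a residual of norm at most $T^{C_1}$, and that $\|(1-R\mathcal N'(B))^{-1}\|\le T^{-3/2}$. The second derivative of $R\mathcal N$ near $B$ is at most $T^{-C}$. So for $C_1=C_1(A)$ large the Newton–Kantorovich theorem applies to every datum $X'$ with $|X'-X|\le T^{C_1}$. The exact solution from $X'$ lies within $T^{-2}(\text{residual}+|X'-X|)$ of $B$, and the bound on the inverse at most doubles. The same holds for $\mathcal N_0$.

## IV. Results and discussion

**Theorem.** *Fix $A,D,\delta>0$. For all sufficiently small $\varepsilon$ and all $3\le L\le\varepsilon^{-A}$, the bound (1) holds outside a set of microcanonical probability at most $\varepsilon^D$. The same is true in the canonical ensemble, with the temperature in place of $\varepsilon$.*

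For $\varepsilon^{-2}\le L\le\varepsilon^{-A}$ this gives $\lambda\le\varepsilon^{2-o(1)}$, so a power law in that range must have $k\ge2$. For the continuum limit take $\varepsilon\propto a$ and a box of physical side $\ell=La$, fixed or growing at most as a power of $1/a$. Then
$$\lambda/a\lesssim a^{-\delta}\big(a+\sqrt{a/\ell}\,\big)\longrightarrow0.\tag{14}$$

The proof uses polynomial approximations in $X$. We fix a large integer $n$, depending on $A$ and $\delta$, and replace $h$ by its Taylor polynomial of degree $2n+5$. All iterations are stopped after $n$ steps. An error is *negligible* if it is $\prec\eta^nT^{-C}$, with $C$ independent of $n$. In Secs. IV B–IV E, $D$ denotes the derivative with respect to $X$.

### A. Counting resonances

**Lemma 1.** *Let $K\in[-\pi,\pi]^3$, and let $J$ be an interval of length $\kappa^2$. The fraction of lattice wave vectors $k$ with $\omega(k)-\omega(k-K)\in J$ is $\prec\kappa^2/(\kappa^2+|K|)$. The fraction with $\omega(k)+\omega(k-K)\in J$ is $\prec\kappa^2/(\kappa+c_*)$, where $c_*$ is the median of the three numbers $\cos(K_i/2)$.*

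*Proof.* Since $\omega$ is Lipschitz and $1/L\le\kappa^2$, it suffices to bound Lebesgue measures. Put
$$\omega_\pm=\omega(k\pm K/2),\quad f_\pm=\omega_+\pm\omega_-,\quad y=f_-/f_+\in[-1,1],\quad s_i=\sin\tfrac{K_i}2,\quad c_i=\cos\tfrac{K_i}2.$$
Then $f_+f_-=4\sum_is_i\sin k_i$. Moreover $\partial_if_\pm=(\omega_+^{-1}+\omega_-^{-1})\,l_i^\pm$, where the prefactor exceeds $1/2$ and
$$l_i^-=s_i\cos k_i-yc_i\sin k_i,\qquad l_i^+=c_i\sin k_i-ys_i\cos k_i.$$
At fixed $y$, each $l_i$ is a sinusoid in $k_i$ of amplitude at least $\max(\alpha_i,|y|)$. Here $\alpha_i=|s_i|$ for $f_-$ and $\alpha_i=c_i$ for $f_+$. Let $\alpha_*$ be the median of the $\alpha_i$.

Divide the torus into $O(\log^2(2/\kappa))$ cells on which $\max_i|l_i|\in(a/2,a]$ and $|y|\in(b/2,b]$. The numbers $a,b\ge\kappa^2$ are dyadic, and the lowest ranges are extended down to zero.

In a given cell, split the range of $y$ into $O(1+b/a)$ intervals of length at most $a$. On each interval, $k_i$ is confined to two arcs of length $\lesssim a/(\alpha_i+a+b)$. Any two indices include one with $\alpha_i\geq\alpha_*$. So the projection of the cell on any coordinate plane has area $\lesssim a/(\alpha_*+a+b)$.

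If $f_\pm=z$, then $(f_+f_-)^2=z^2(2\omega_+^2+2\omega_-^2-z^2)$. On a coordinate line this equation has at most four solutions, except for at most four values of $z$. The part of the line where $f_\pm\in J$ and $|\partial_if_\pm|\ge a/4$ therefore has length $\lesssim\kappa^2/a$. Consequently each cell contributes
$$\lesssim\kappa^2/(\alpha_*+a+b).$$
For $a=\kappa^2$ this follows from the projection bound alone.

Consider $f_-$, and let $|s_1|$ be the largest of the $|s_i|$. On a nonempty cell $|s_1\cos k_1|\le a+b$. Since $f_+^2\le48$, the formula for $f_+f_-$ gives $|s_1\sin k_1|\le12b+2\alpha_*$. Thus $\alpha_*+a+b\gtrsim|K|+\kappa^2$, which proves the first claim.

For $f_+$, only the cells with $b<\kappa$ remain, and only when $c_*<\kappa$. On them $f_+\in J$ confines $\omega_+$ to an interval of length $O(\kappa)$. This has measure $\prec\kappa$ by the case $K=0$, where $c_*=1$. ∎

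Let $w_2=w*w$ and $w_3=w*w*w$, where the convolutions in $k$ are averages. We claim
$$w_2\prec\Lambda^2\ \text{ and }\ \nu^2w_2\prec\tau\kappa^2\quad(K\text{ low}),\qquad w_2\prec\tau\kappa\quad(K\text{ not low}),\qquad w_3\prec\tau\kappa^2.\tag{15}$$
Indeed, $w_0*w_0\prec w_0$, and the suprema of $w_0$ over consecutive intervals of length $\kappa^2$ have sum $\prec\tau$. So $w_2$ is $\prec\tau$ times the sum of the two fractions in Lemma 1. This gives the two bounds on $w_2$. The bound on $w_3$ follows because $(\kappa^2+|K|)^{-1}$ and $(\kappa+c_*)^{-1}$ have bounded averages over $K$.

For $\nu^2w_2$ at low $K$, the frequency differences are $O(\kappa)$, so they contribute $\prec\tau\kappa^2+1$. The frequency sums have $c_*\gtrsim1$, so they contribute $\prec\tau\kappa^2$ for bounded $\nu$ and $\prec1$ for large $\nu$.

We also record, with $\langle\cdot\rangle=N^{-1}\sum_{K\text{ low}}$,
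$$\langle1\rangle\lesssim\kappa^3,\qquad\langle\Lambda^2\rangle\lesssim\tau\kappa^4,\qquad\langle\Lambda^{-2}\rangle\lesssim\kappa^2/\tau.\tag{16}$$

### B. Gaussian and Lipschitz fields

Let $f,f'$ be standard Gaussian vectors in finite-dimensional subspaces of $\mathcal X$, and let $\zeta$ be one in a finite-dimensional subspace of $\mathcal L$. They are independent of each other and of $X$. All estimates are uniform in the subspaces, which we take large enough to contain the values of the polynomials at hand.

The covariance of $f$ is at most that of the stationary field with spectral density $w$. In particular, for a multiplier $a(K)$ and a fixed vector $b$,
$$\mathbb E\,|aP(f(t)b)|^2\prec\langle a^2\rangle|b|^2.\tag{17}$$

**Lemma 2.** *We have $[f]\prec1$, $\ \|\mathcal V(f,f')\|\prec\tau\kappa$, $\ |\Lambda\zeta|_M\prec\tau\kappa^2$ and $|\Lambda^{-1}\zeta|_M\prec\kappa$.*

*Proof.* The entries of $f$ have variance $O(\log\tau)$, and their increments have variance $O(\tau|t-s|)$. Hence $|f|_\infty\prec1$.

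For $\Lambda^{-1}W_f$, the two variances in (4) are bounded by $\sup w_2/\Lambda^2\prec1$ and, through (17) and (12), by $\tau\langle\Lambda^{-2}\rangle\lesssim1$ up to logarithms. For $M_{a\zeta}$, both variances are at most $\sup_{\|u\|=1}\mathbb E\|aP(fu)\|_{L^2}^2\prec\tau\langle a^2\rangle$. Now use (16).

By symmetry, the four-linear form of (11) has only two types of flattening. Take first one argument $u$ against three. The product of three independent copies of the stationary field has spectral density $w_3$, and inserting $P$ only lowers the density. The squared norm is therefore $\lesssim\tau\sup w_3\prec(\tau\kappa)^2$.

Take next $u_1,u_2$ against $u_3,u_4$. The term $\langle u_1u_2,(1-P)u_3u_4\rangle$ has norm at most the supremum of $w_2$ over $K$ not low, which is $\prec\tau\kappa$. Each of the two remaining terms has the form
$$\int_Idt\sum_{p,p'}P_{pp'}\,u_1(t,p)u_2(t,p')\,u_3(t,p)u_4(t,p').$$
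Its norm is $\prec\tau\kappa^3$, by $|P_{pp'}|\lesssim\kappa^3$ and the first inequality of (12). ∎

We say that a random field $A$ is *dominated by $a$* if $\mathfrak p(A)\prec a\sup\mathbb E\,\mathfrak p(f)$, uniformly over seminorms $\mathfrak p$ on $\mathcal X$. The supremum is over the subspace carrying $f$. The next lemma is an operator version of the Hanson–Wright inequality for dependent vectors [15].

**Lemma 3.** *Let $A,A':\mathcal H\to\mathcal X$ be odd polynomials with $(1-P)\mathbb E(AA')=0$.*

1. *If $\|DA\|\prec a$, then $A$ is dominated by $a$.*
2. *If $A,A'$ are dominated by $a,a'$, then $[A]\prec a$, $\ \|\mathcal V(f,A)\|\prec\tau\kappa a$, and $\|\mathbb E\mathcal V(A,A')\|\prec\tau\kappa^3aa'$.*
3. *If $\|DA\|\prec a$ and $\|DA'\|\prec a'$, then $\|\mathcal V(A,A')\|\prec\tau\kappa aa'$.*

*Proof.* Since $\mathbb EA=0$, part 1 follows from (a) and (b).

The first two claims of part 2 follow from Lemma 2. In the expectation of (11), the first two terms cancel. The other two are bounded by Cauchy–Schwarz and $\mathbb E|P(A(t)b)|^2\prec a^2\kappa^3|b|^2$, which follows from (17).

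For part 3 apply (a). The derivative is $\mathcal V(DA\gamma,A')+\mathcal V(A,DA'\gamma)$. At fixed $X$, (b) replaces $DA\gamma$ by $\|DA\|f$, and likewise for $A'$. Part 2 then applies. ∎

### C. The auxiliary flow

The estimates of this subsection hold uniformly under all the measures $\mu_\alpha$.

Define $\tilde B_0=B_0$ and $\tilde B_{j+1}=B_0+R\mathcal N_0(\tilde B_j)$. These are odd, translation covariant polynomials. If $\|D\tilde B_j\|\prec1$, Lemma 3 gives $\|V(\tilde B_j)\|\prec T\tau\kappa+T^2\tau\lesssim\eta$, and hence $\|D\tilde B_{j+1}\|\prec1$. The same bound on $V$ holds on the segment between consecutive iterates, so $\|\tilde B_{j+1}-\tilde B_j\|\prec\eta^jT^{-C}$.

Put
$$\tilde B=\tilde B_n,\qquad V=V(\tilde B),\qquad W=W_{\tilde B},\qquad G=\sum_{j=0}^n(RV)^jR.$$
Then $[\tilde B]\prec1$, $\|V\|\prec\eta$ and $\|G\|\prec1$. By stability, $\tilde B$ is negligibly close to the exact auxiliary flow, outside an event of probability smaller than any power of $T$.

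The response to an external field $\rho\in\mathcal L$ is $S\rho$, where
$$S=GW^*=\sum_{j=0}^nS_j,\qquad S_j=(RV)^jRW^*.$$
It satisfies $\|S\rho\|\prec\|\Lambda\rho\|$. For any polynomial field $s$, the symmetry of (11) gives
$$D(RVs)=RV\,Ds+R\,V'[s]\,D\tilde B,\qquad V'[s]=2T\mathcal V(\tilde B,s)+T^2h''(\tilde B)s.\tag{18}$$

**Lemma 4.** *For deterministic $\rho\in\mathcal L$,*
$$\|D(S_j\rho)\|\prec|\rho|_M,\qquad\|\mathcal V(\tilde B,S_j\rho)\|\prec\tau\kappa|\rho|_M.$$
*The same holds with $R^*$ in place of $R$.*

*Proof.* We have $D(S_0\rho)=RM_\rho D\tilde B$. The linear map $\rho\mapsto\mathbb E(\tilde B\,S_j\rho)$ commutes with translations, so its values contain only low wave vectors. By Lemma 3, the first bound implies the second and $|S_j\rho|_\infty\prec|\rho|_M$. Equation (18) then gives the first bound for $j+1$. ∎

### D. Feedback through forward scattering

An external field $\rho$ changes $\sigma(B)$ by $\Pi\rho$, where $\Pi=TWGW^*$. The crude bound on $\Pi$ is $T\tau$, which is large. The next lemma shows that $\Pi$ is in fact small.

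**Lemma 5.** *Under $\mu$, with $\tilde\sigma=\sigma(\tilde B)$,*
$$\|\Lambda\Pi\Lambda^{-1}\|+\|\Lambda^{-1}\Pi\Lambda\|\prec\eta,\qquad\|\Lambda\tilde\sigma\|\prec\theta\sqrt N,\qquad\|\Lambda^{-1}D\tilde\sigma\|\prec T.$$

*Proof. Fluctuations of $\Pi$.* For deterministic $\rho$ we have $D(\Pi\rho)=TW_{S\rho}D\tilde B+TW\,D(S\rho)$. Lemmas 3 and 4 give
$$\|\Lambda^{-1}D(\Pi\rho)\|\prec T|\rho|_M,\tag{19}$$
and the same holds for $\Pi^*$.

Apply (a) and (c) to $Z=\Lambda\Pi\Lambda^{-1}$. With $(\rho_j)$ an orthonormal basis of $\mathcal L$,
$$\Big\|\sum_i\partial_iZ\,\partial_iZ^*\Big\|=\sup_{\|\rho'\|=1}\sum_{i,j}\langle\rho',\partial_iZ\rho_j\rangle^2\le\sup\mathbb E_\zeta\|D(Z\zeta)\|^2.$$
The last supremum is an increasing limit over the subspaces carrying $\zeta$. By (19) and Lemma 2,
$$\|D(Z\zeta)\|\prec T\tau|\Lambda^{-1}\zeta|_M\prec\eta,\qquad\|D(Z^*\zeta)\|\prec T|\Lambda\zeta|_M\prec\theta.$$
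Thus $\|Z-\mathbb EZ\|\prec\eta$. Exchanging $\Pi$ and $\Pi^*$ gives the same for $\Lambda^{-1}\Pi\Lambda$.

*Mean of $\Pi$.* The operator $\mathbb E\Pi$ commutes with translations, and hence with $\Lambda$. It suffices to bound $\mathbb E\langle\rho',\Pi\rho\rangle$ for $\rho=a(t)e$ and $\rho'=a'(t)e'$. Here $a,a'$ are unit vectors of $L^2(I)$, and $e,e'$ are normalized real plane waves with the same low wave vector, each on one orientation.

By (13) and (19), the gradient of $\langle\rho',\Pi\rho\rangle$ is $\prec T\tau N^{-1/2}$. Also $|\nabla H_1|\prec T\sqrt N$, and
$$\frac d{d\alpha}\mathbb E_{\mu_\alpha}F=-\operatorname{Cov}_{\mu_\alpha}(F,H_1).\tag{20}$$
By the Poincaré inequality, passing from $\mu$ to $\mu_1$ changes the mean by $\prec T^2\tau\le\eta$.

Under $\mu_1$ we use Kubo's identity [16]. Let $O_e(t)=\frac12\langle e,B(t)^2\rangle$ along the exact auxiliary flow. The source $\rho B$ arises from adding $-a(t)O_e$ to the Hamiltonian. On the stability event, up to a negligible error,
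$$\langle\rho',\Pi\rho\rangle=-T\iint_{s<t}a'(t)a(s)\,\{O_{e'}(t),O_e(s)\}\,ds\,dt.$$
The Poisson bracket has constant coefficients, so integration by parts gives $\mathbb E_{\mu_1}\{F,F'\}=-\mathbb E_{\mu_1}(F\dot F')$. By stationarity, up to a negligible error,
$$\mathbb E_{\mu_1}\langle\rho',\Pi\rho\rangle=T\iint_{s<t}a'(t)a(s)\,k(t-s)\,ds\,dt,\qquad k(t-s)=\operatorname{Cov}\big(O_{e'}(t),\dot O_e(s)\big).\tag{21}$$

To justify this step, insert a cutoff equal to one on the stability event, supported within distance $T^{C_1}$ of it, and with gradient at most $T^{-C_1}$. On its support the exact observables have polynomially bounded gradients. They also have polynomially bounded moments, by stationarity. All terms due to the cutoff are therefore smaller than any power of $T$. The same moment bounds let us replace the exact flow by $\tilde B$ in the variances below.

By Young's inequality, (21) is at most $T\tau^{1/2}\|k\|_{L^2(I)}$ in absolute value. The Poincaré inequality gives $\operatorname{Var}O_{e'}(\tau)\prec1$. For a unit vector $a''\in L^2(I)$, write
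$$\int_Ia''\dot O_e\,dt=\tfrac12\beta(\tilde B,\tilde B),\qquad\beta(u,v)=\int_Ia''\,\partial_t\langle e,uv\rangle\,dt.$$
The gradient of this quantity is $\prec\|\beta(\tilde B,\cdot)\|_*$, which is $\prec\|\beta\|_{HS}$ by domination. Moreover $\|\beta\|_{HS}^2\lesssim\sup_\nu\nu^2w_2\prec\tau\kappa^2$ by (15). Cauchy–Schwarz and duality now give $\|k\|_{L^2(I)}\prec\tau^{1/2}\kappa$. So (21) is $\prec T\tau\kappa=\eta$.

*The field $\tilde\sigma$.* The derivative bound follows from $D\tilde\sigma=TWD\tilde B$. Each normalized Fourier coefficient of $\tilde\sigma(t)$ has gradient $\prec T$, uniformly in time and wave vector. Hence (a) and (16) give
$$\|\Lambda(\tilde\sigma-\mathbb E\tilde\sigma)\|\prec T\big(\tau N\langle\Lambda^2\rangle\big)^{1/2}\lesssim\theta\sqrt N.$$

It remains to bound the mean. A first use of (20), on the spatial average of $q(B_p)$, gives $|\mathbb E_{\mu_\alpha}q(B_p)-m|\prec T$. The Fourier coefficients of $q(B)$ have variance $\prec1$. Thus $\mathbb E_{\mu_\alpha}|Pq-m|^2\prec N(\kappa^3+T^2)$, and $\|\nabla H_1\|_{L^2(\mu_\alpha)}\prec T\kappa\sqrt N$.

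Now consider the average of $\tilde B_p(t)^2-\tilde B_p(0)^2$ over one orientation. Its gradient is $\prec N^{-1/2}$, and its mean under $\mu_1$ is negligible by stationarity. By (20), its mean under $\mu$ is $\prec T\kappa$. Therefore $|\mathbb E\tilde\sigma|_\infty\prec T^2\kappa$, and $\|\Lambda\mathbb E\tilde\sigma\|\prec\tau T^2\kappa\sqrt N\le\theta\sqrt N$. ∎

### E. The full flow

From now on $X$ has law $\mu$. We look for a solution of (9) in the form
$$B=\tilde B+u,\qquad u=S\sigma+r,$$
with unknowns $z=(\sigma,r)\in\mathcal L\times\mathcal X$. Put $Q(u)=\mathcal N_0(\tilde B+u)-\mathcal N_0(\tilde B)-Vu$ and
$$\Theta(z)=\Big(\tilde\sigma+\Pi\sigma+TWr+\tfrac T2P(u^2),\ \ G\big(\sigma u+Q(u)\big)\Big).\tag{22}$$
The first component equals $\sigma(\tilde B+u)$. Since $(1-RV)G-R$ is negligible, a fixed point of $\Theta$ solves (9) up to a negligible residual.

We use the norm $\|z\|_\Theta=\|\Lambda\sigma\|+\kappa^{-1}\|r\|$. Call $z(X)$ *admissible* if it is a translation covariant polynomial, with $\sigma$ even and $r$ odd, such that
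$$\|z\|_\Theta\prec\theta\sqrt N,\qquad\|\Lambda^{-1}D\sigma\|\prec T,\qquad\|Dr\|\prec1.\tag{23}$$
Write $D'(S\sigma)$ for the derivative with $\sigma$ held fixed, and put $V_u=V(\tilde B+u)-V$.

**Lemma 6.** *For admissible $z$, each of $|\sigma|_M$, $[u]$, $\|V_u\|$, $\|V'[u]\|$ and $\|D'(S\sigma)\|$ is $\prec\theta$.*

*Proof.* The mean of $\sigma$ is constant in space, and $\Lambda(0)=\tau^{1/2}$. So (13) and (23) give $|\mathbb E\sigma|_M\prec\theta$. By (b) and (23), $D\sigma\,\gamma$ may be replaced by $T\Lambda\zeta$ in upper bounds. As $T|\Lambda\zeta|_M\prec\theta$, (a) gives $|\sigma|_M\prec\theta$.

Let $s_j=S_j\sigma$. We show $\|D's_j\|\prec\theta$ by induction. For $j=0$ this follows from the bound on $|\sigma|_M$. Assume it for $j$, and write
$$Ds_j\,\gamma=D's_j\,\gamma+S_j(D\sigma\,\gamma).$$
By (b), the two terms may be replaced by $\theta f$ and $TS_j\Lambda\zeta$. Since $\zeta$ is independent of $X$, Lemma 4 applies to the second at fixed $\zeta$. Hence (a) shows that $s_j$ is dominated by $\theta$.

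Apply (a) also to $\mathcal V(\tilde B,s_j)$. The same replacements bound its fluctuation by
$$\|\mathcal V(f,s_j)\|+\theta\|\mathcal V(\tilde B,f)\|+T\|\mathcal V(\tilde B,S_j\Lambda\zeta)\|\prec\tau\kappa\theta,$$
by Lemmas 3 and 4. Its mean obeys the same bound by Lemma 3, because $\mathbb E(\tilde Bs_j)$ is constant in space. Equation (18) now gives $\|D's_{j+1}\|\prec\theta$.

For $r$, translation covariance and (12) give $\mathbb E\,r_p(t)^2\prec N^{-1}\mathbb E\|r\|^2\prec(\theta\kappa)^2$. Fact (d) extends this to all moments. A union bound over plaquettes and over a polynomially fine time grid, together with (12), yields
$$|r|_\infty\prec\theta\kappa.\tag{24}$$
By (13), $[r]\prec\theta$ and $\|\mathcal V(\tilde B,r)\|\prec\tau\kappa\theta$.

We have shown $[u]\prec\theta$ and $\|\mathcal V(\tilde B,u)\|\prec\tau\kappa\theta$. Also $\|\mathcal V(u,u)\|\prec\tau\theta^2$ by (13). Thus $\|V_u\|+\|V'[u]\|\prec(T\tau\kappa+T^2\tau)\theta\lesssim\theta$. ∎

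**Lemma 7.** *If $z$ is admissible, then $\Theta(z)$ is admissible, and the derivative of $\Theta$ in $z$ has norm $\prec\eta$.*

*Proof.* For an increment $(\rho,b')$, put $b=S\rho+b'$. Then $\|b\|\prec\|(\rho,b')\|_\Theta$, and
$$\Theta'(\rho,b')=\Big(\Pi\rho+TWb'+TW_ub,\ \ G\big(W_u^*\rho+(M_\sigma+V_u)b\big)\Big).\tag{25}$$
By Lemmas 5 and 6,
$$\|\Theta'(\rho,b')\|_\Theta\prec\eta\|\Lambda\rho\|+T\tau\|b'\|+T\tau\theta\|b\|+\kappa^{-1}\theta\big(\|\Lambda\rho\|+\|b\|\big)\prec\eta\|(\rho,b')\|_\Theta.$$
Let $(\sigma^+,r^+)=\Theta(z)$. Admissibility is a convex condition and $\Theta(0)=(\tilde\sigma,0)$, so $(\sigma^+,r^+)$ satisfies the first bound of (23).

Next, $\|SD\sigma\|\prec\|\Lambda D\sigma\|\prec T\tau\le1/\kappa$, and hence $\|Du\|\prec1/\kappa$. We have
$$D\sigma^+=TW_{\tilde B+u}\big(D\tilde B+D'(S\sigma)+Dr\big)+\Pi D\sigma+TW_uSD\sigma.$$
Therefore $\|\Lambda^{-1}D\sigma^+\|\prec T+\eta T+T\theta/\kappa\lesssim T$.

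Finally, let $F=\sigma u+Q(u)$. Then $\|F\|_*\prec\theta\|u\|\prec\theta^2\sqrt N$, and
$$DF=W_u^*D\sigma+(M_\sigma+V_u)Du+(V_u-V'[u])D\tilde B$$
has norm $\prec\theta/\kappa\le1$. The fields $r_j=(RV)^jRF$ satisfy $|r_j|_\infty\prec\theta^2$, by the argument for (24). So (13) gives $\|V'[r_j]\|\prec T\tau\theta^2\le1$. Induction with (18) gives $\|Dr_j\|\prec1$, and hence $\|Dr^+\|\prec1$. ∎

Iterate $\Theta$ from zero $n$ times. By Lemma 7, the resulting $B=\tilde B+u$ solves (9) up to a negligible residual. It also satisfies $|B|_\infty\prec1$.

To invert the linearized equation, take $b_0\in\mathcal X$. On the event $\|\Theta'\|\le1/2$, solve
$$(\rho,b')=\Big(0,\sum_{j\le n}(RV)^jb_0\Big)+\Theta'(\rho,b').$$
By (25), $b=S\rho+b'$ satisfies $\rho=TW_Bb$. Applying $1-RV$ to $b$ gives $(1-R\mathcal N'(B))b=b_0$, up to a negligible multiple of $\|b_0\|$. Moreover $\|b\|\prec\kappa^{-1}\|b_0\|$. The operator $1-R\mathcal N'(B)$ is a compact perturbation of the identity, so this approximate right inverse bounds its inverse by $T^{-3/2}$, outside a set of probability smaller than any power of $T$.

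Stability and (12) now give $\sup_t|\delta B(t)|\le T^{-2}|\delta X|$ for the exact tangent flow. Integrating the tangent equation twice recovers $\delta\pi$ and $\delta\varphi$, at the cost of a factor $O(\tau^2)$. We have proved the following.

**Proposition.** *There is a set $\mathcal G\subset\mathcal H$, with $\mu(\mathcal G^c)$ smaller than any power of $T$, such that $\|\Phi_\tau\|\le T^{-7}$ for all data within distance $T^{C_1}$ of $\mathcal G$.*

### F. Return to the compact model

Let $\mathcal B=\{\|\Phi_\tau\|>T^{-7}\}$. Let $\mathcal B'$ consist of the points obtained from $\mathcal B$ by changing $\pi$ by at most $T^{C_1+1}$. Write $\mathbf P_T$ for the canonical measure of (5).

*Large plaquettes.* Call a configuration small if all its plaquette angles lie in $[-\pi/4,\pi/4]$ modulo $2\pi$. The function $e^{(\cos x-1)/T}$ has positive Fourier coefficients, and the zeroth one is $\gtrsim T^{1/2}$. Expanding in characters, as in Ref. [17], shows that deleting one plaquette multiplies the partition function by at most $CT^{-1/2}$. This says
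$$\mathbb E_T\,e^{[1-\cos(d\varphi)_p]/T}\lesssim T^{-1/2}.$$
So the configurations that are not small have probability $\lesssim NT^{-1/2}e^{-1/(4T)}$.

*Flux sectors.* In a small configuration the flux out of each cube is a multiple of $2\pi$ of size at most $3\pi/2$, and so it vanishes. Hence $X\in\mathcal H$. The fluxes through the three coordinate tori are multiples of $2\pi$, which places $X$ on one of at most $L^6$ slices parallel to $\mathcal H_0$. On the small part of these slices, $\mathbf P_T$ has density proportional to $e^{-H_0}$, with a common constant.

Let $Z_j$ be the integral of $e^{-H_0}$ over slice $j$, and let $Z$ be its integral over $\mathcal H$. The marginal of $\mu$ on $\mathbb R^3$ is even and log-concave, with bounded variance. Therefore $Z_j\le Z_0$ and $Z\lesssim Z_0$. By (a), small configurations carry almost all of $Z_0$.

A small point of $\mathcal B'$ lies at distance at least $T^{C_1}/2$ from $\mathcal G$. Translate it by constant fields of norm at most $T^{C_2}$, with $C_2>C_1$ so large that $H_0$ changes by $O(1)$. The translates remain outside $\mathcal G$. Thus each slice contributes at most $CT^{-3C_2}\mu(\mathcal G^c)$ to $\mathbf P_T(\mathcal B')$. It follows that $\mathbf P_T(\mathcal B')$ is smaller than any power of $T$.

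*Fixed energy.* If $L$ is bounded by a constant, (6) gives $\lambda\le CE\le C'\varepsilon$, and (1) holds. So assume that $L$ is large.

Let $v(T)$ be the mean of $T\sum_pU(B_p)$ under the normalized measure $e^{-H_0}$ on $\mathcal H_0$. It is continuous in $T$, and (a) gives $0\le v\lesssim NT$ and a variance $O(NT^2)$. Choose $T$ so that $v(T)+n_\pi T/2=E$. Then $T\asymp\varepsilon$.

The slice $\mathcal H_0$ has canonical probability $\gtrsim L^{-6}$. So with probability $\gtrsim L^{-6}$ the potential energy lies within $O(T\sqrt N)$ of $v(T)$. The kinetic energy is independent of it and has a Gamma law, whose density is $\gtrsim(T\sqrt N)^{-1}$ within $O(T\sqrt N)$ of its mean. The canonical density of the energy therefore satisfies $p_T(E)\ge T^C$.

Let $\mathbf P_E$ be the microcanonical measure. Take the points of $\mathcal B$ on the energy shell, and raise their kinetic energy by at most $y=T^{2C_1+3}$ by rescaling $\pi$. The resulting points lie in $\mathcal B'$. The Liouville density in the kinetic energy is an increasing function, so
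$$\mathbf P_T(\mathcal B')\ge y\,e^{-y/T}\,p_T(E)\,\mathbf P_E(\mathcal B).$$
Hence $\mathbf P_E(\mathcal B)$ is also smaller than any power of $T$.

In either ensemble, (2) now gives
$$\lambda\le\frac{C\log(1/T)}\tau=C\log(1/T)\,\max\big(T^{2-2\delta},\,T^{1-\delta}L^{-1/2}\big)$$
outside a set of probability smaller than any power of $T$. Since $\delta$ and $A$ are arbitrary, the theorem follows. ∎

## V. Concluding remarks

The exponent 2 predicted in Ref. [3] is a true upper bound for the deterministic dynamics, and chaos disappears in the continuum limit (14).

The proof also indicates why the random-curvature model finds this exponent. The Hessian fluctuates at order $\varepsilon$. On large lattices most of this fluctuation acts over a time $\tau$ with strength about $\varepsilon\sqrt\tau$, as white noise would. The forward-scattering part has no such cancellation, but by Lemma 5 it feeds back on itself only weakly.

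Three questions remain open. First, we have no lower bound on $\lambda$, so the two-sided law $\lambda\asymp\varepsilon^2$ is still unproved. Second, the term $\varepsilon L^{-1/2}$ is consistent with the flatter slopes seen on small lattices, but we do not claim that its dependence on $L$ is optimal. Third, the limit $L\to\infty$ at fixed $\varepsilon$ is not covered. It requires control of rare regions with large fields, which are absent with overwhelming probability at polynomial volumes.

## References

[1] T. S. Biró, C. Gong, B. Müller and A. Trayanov, Int. J. Mod. Phys. C **5**, 113 (1994), nucl-th/9306002.

[2] H. B. Nielsen, H. H. Rugh and S. E. Rugh, chao-dyn/9605013; B. Müller, chao-dyn/9607001.

[3] L. Casetti, R. Gatto and M. Pettini, J. Phys. A **32**, 3055 (1999), chao-dyn/9810033.

[4] H. Markum, R. Pullirsch and W. Sakuler, hep-lat/0205003.

[5] D. Stanford, arXiv:1512.07687; S. Grozdanov, K. Schalm and V. Scopelliti, arXiv:1804.09182.

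[6] S. Das, arXiv:2602.21149.

[7] J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).

[8] Y. Deng and Z. Hani, Forum Math. Pi **9**, e6 (2021); Invent. Math. **233**, 543 (2023).

[9] A. Black, R. Drogin and F. Hernández, arXiv:2502.02566.

[10] Y. Alama Bronsard, F. Hernández and G. Staffilani, arXiv:2612.33464.

[11] G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. **1206** (1986), p. 167; L. A. Caffarelli, Commun. Math. Phys. **214**, 547 (2000).

[12] F. Lust-Piquard and G. Pisier, Ark. Mat. **29**, 241 (1991).

[13] A. S. Bandeira, K. Lucca, P. Nizić-Nikolac and R. van Handel, arXiv:2412.18468.

[14] J. Bourgain, in Lecture Notes in Math. **1469** (1991), p. 127; A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[15] R. Adamczak, Electron. Commun. Probab. **20**, no. 72 (2015). For matrix Poincaré inequalities see also D. Huang and J. A. Tropp, arXiv:2006.16561.

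[16] R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957).

[17] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
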